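\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quermassintegrals: local maximality of the simplex]
{Reverse inequalities for quermassintegrals: local maximality of the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $1\le k\le n-1$, we show that the simplex is a strict local
maximizer of the $k$-th affine quermassintegral, and of the minimal $k$-th
intrinsic volume, among convex bodies of a given volume in $\rn$. Among
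symmetric bodies the same is true of the cube and, for $k\le n-2$, of the
cross-polytope. The deficit is at least of the order of the $k$-th power of
the logarithmic Banach--Mazur distance.
\end{abstract}

\maketitle

\section{Introduction}

The reverse isoperimetric problem asks how large the projections of a
well-positioned convex body of a given volume can be. For a convex body
$K\subset\rn$, $1\le k\le n-1$, and $p\in\mathbb R$, put
$$
Q_{k,p}(K)=\vol_n(K)^{-1/n}
\Big(\int_{G_{n,k}}\vol_k(\pi_EK)^p\,dE\Big)^{1/(kp)} .
$$
Here $\pi_E$ is the orthogonal projection onto $E$, $dE$ is the Haar
probability measure on the Grassmannian, and for $p=0$ the geometric mean is
taken. Define
$$
I_k(K)=\inf_{T\in GL(n)}Q_{k,1}(TK),\qquad \Phi_k(K)=Q_{k,-n}(K).
$$
Up to normalization, $I_k$ is the minimal $k$-th intrinsic volume, and
$\Phi_k$ is the affine quermassintegral of Lutwak \cite{Lu}, whose affine
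invariance is due to Grinberg \cite{Gr}. Both are minimized by ellipsoids. For
$I_k$ this is classical \cite{Sch}, and for $\Phi_k$ it is a theorem of
E.~Milman and Yehudayoff \cite{MY}. Do the reverse inequalities
\begin{equation}\label{e:question}
I_k(K)\le I_k(\Delta_n),\qquad \Phi_k(K)\le\Phi_k(\Delta_n)
\end{equation}
hold, where $\Delta_n$ is a regular simplex centered at the origin?

For $k=n-1$ they do. The first one is Ball's reverse isoperimetric inequality
\cite{Ba}, and the second one was proved by Zhang \cite{Zh}.

For $k=1$, the first inequality is the sharp form of the reverse Urysohn
inequality. The optimal order of growth of $\max I_1$ was found only recently,
see Paouris and Pathak \cite{PP} and Bizeul \cite{Bi}. The second inequality
is a conjecture of Makai \cite{Ma}. Its counterpart for symmetric bodies is
the symmetric Mahler conjecture, a proof of which has been announced in
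\cite{OA}. Local versions of the Mahler conjectures were obtained earlier by
Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ} for the cube, by Kim and
Reisner \cite{KR} for the simplex, and by Kim \cite{Ki} for Hanner polytopes.

For $2\le k\le n-2$ there are estimates of the order of magnitude, see
\cite{DP}, \cite{PP}, and the discussion in \cite{MY}. We have not found an
exact result, even a local one, in the literature.

Let $d_{BM}(K,L)$ be the Banach--Mazur distance, that is, the least
$\lambda\ge1$ such that $L\subset AK\subset\lambda L+z$ for some invertible
affine map $A$ and some $z\in\rn$. Write $B_\infty^n=[-1,1]^n$ and
$B_1^n=\conv(\pm e_1,\dots,\pm e_n)$. The following result settles the local
form of the problem for all $n$ and $k$.

\begin{theorem}
Let $1\le k\le n-1$ and $p\in\mathbb R$. Let $P$ be $\Delta_n$, or
$B_\infty^n$, or, if $k\le n-2$, $B_1^n$. There are $\eps_0,c>0$, depending
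only on $n,k,p$, with the following property. Let $K\subset\rn$ be a convex
body, origin-symmetric if $P\ne\Delta_n$, and let
$d_{BM}(K,P)=1+\eps\le1+\eps_0$. Then
\begin{equation}\label{e:main}
Q_{k,p}(TK)\le(1-c\,\eps^k)\,Q_{k,p}(P)
\end{equation}
for some $T\in GL(n)$. In particular, with $\eps_0,c$ depending only on $n$
and $k$,
\begin{equation}\label{e:cor}
I_k(K)\le(1-c\,\eps^k)I_k(P),\qquad
\Phi_k(K)\le(1-c\,\eps^k)\Phi_k(P).
\end{equation}
\end{theorem}

We do not prove \eqref{e:question} for bodies far from the simplex. The case
$k=1$, $p=-n$, $P\ne\Delta_n$ of the Theorem is the result of \cite{NPRZ}. In
general the exponent $k$ cannot be lowered, and the restriction on $k$ for the
cross-polytope cannot be removed; see the two remarks at the end.

Two devices are taken from \cite{NPRZ} and \cite{KR}: the normalization by a
circumscribed copy of $P$ of least volume, and the estimate of $\vol_n(K)$
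through points of $K$ attached to the faces in each flag of $P$. In those
papers, a gain of order $\eps$ absorbs errors of order $\eps^2$. Here the gain
may be as small as $\eps^k$. We therefore choose the points as conditional
expectations, which makes every error a small multiple of the loss in the
projections itself.

\medskip
{\bf Notation}. The symmetry group $\Gamma\subset O(n)$ of $P$ acts
transitively on the flags of $P$. The centroid of a face $H$ is $c_H$. For a
facet $F$, the vector $\ell_F$ is defined by $\ell_F\cdot x=1$ on $F$, and
$\cone(F)=\{tx:t\ge0,\ x\in F\}$. The polar body of $P$ is $P^*$, and
$\|x\|_K=\min\{t\ge0:x\in tK\}$. Positive constants $C,c$ may depend on
$n,k,p$, and their values vary. They never depend on $K$ or on the truncation
level $R$ introduced in Section \ref{s:proj}.

\section{Auxiliary results}

We begin by putting $K$ in a convenient position.

\begin{lemma}\label{l:position}
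The body $K$ has an affine image $K'$, which is a linear image if
$P\ne\Delta_n$, such that $(1-\theta)P\subset K'\subset P$, and $P$ has the
least volume among its affine images containing $K'$. Here $\theta$ depends
only on $n$ and $\eps$, and $\theta\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
If $P\subset AK\subset(1+\eps)P+z$, then a comparison of support functions
gives $-z\in\eps P$. In the symmetric case, passing to difference bodies, we
may take $A$ linear and $z=0$. So we may assume that
$(1-C\eps)P\subset K\subset P$.

Let $P'=A'P$ be an affine image of $P$ of least volume containing $K$. In the
symmetric case we may take $A'$ linear, again by passing to difference bodies.
Since $P'\supset(1-C\eps)P$ and $\vol_n(P')\le\vol_n(P)$, the body $P'$ tends
to $P$ as $\eps\to0$, uniformly in $K$. Thus $P'\subset(1+\eps')P$, and its
centroid $A'0$ lies in $\eps'P$, where $\eps'\to0$. With
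$\theta=\eps'+C\eps$,
$$
A'\big((1-\theta)P\big)=(1-\theta)P'+\theta A'0
\subset(1-\theta+\eps')P\subset K .
$$
Take $K'=(A')^{-1}K$.
\end{proof}

From now on $K=K'$. Since $Q_{k,p}$ is translation invariant, it is enough to
prove \eqref{e:main} for this body with $T$ the identity. Put
$$
v(x)=\|x\|_K-1\quad(x\in\partial P),\qquad \delta=\max_{\partial P}v .
$$
Then
\begin{equation}\label{e:norms}
\|x\|_P\le\|x\|_K\le(1+\delta)\|x\|_P\le C|x|\qquad(x\in\rn).
\end{equation}
In particular $\eps\le\delta$, and by Lemma \ref{l:position} we may assume
$\delta$ to be as small as we wish. The function $v$ is non-negative,
$C$-Lipschitz, and convex on every face. Let
$$
\begin{aligned}
a&=\text{the average of $v$ over $\partial P$},\\
b&=\text{the average of $v(c_F)$ over all facets $F$}.
\end{aligned}
$$
The centroid of each facet of a smallest simplex containing $K$ belongs to $K$
(\cite{Kl}, see also \cite[Lemma 5]{KR}). The same holds for a smallest
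centered parallelepiped containing an origin-symmetric $K$
\cite[Lemma 1]{NPRZ}. Hence
\begin{equation}\label{e:bzero}
b=0\qquad\text{if $P=\Delta_n$ or $P=B_\infty^n$.}
\end{equation}

The next lemma says that, away from the boundary of a facet, essentially only
the normal component of a displacement matters.

\begin{lemma}\label{l:normal}
Let $F$ be a facet, $z\in F$, and $z+w\in K$. If the Euclidean ball $B(z,r)$
is contained in $\cone(F)$, then
$$
v(z)\le(1+\delta)(-\ell_F\cdot w)+\delta|w|/r .
$$
\end{lemma}

\begin{proof}
We may assume that $w\ne0$. Put $\lambda=|w|/r$ and $z'=z-w/\lambda$. Then
$z'\in\cone(F)$, so $\|z'\|_P=\ell_F\cdot z'$. Since
$(1+\lambda)z=(z+w)+\lambda z'$, we get from \eqref{e:norms}
$$
(1+\lambda)(1+v(z))\le1+(1+\delta)(\lambda-\ell_F\cdot w).
$$
Subtract $1+\lambda$ from both sides and recall that $v(z)\ge0$.
\end{proof}

To pass from \eqref{e:main} to \eqref{e:cor}, we need to know that $P$ is
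itself in the optimal position. This is a classical application of Steiner
symmetrization.

\begin{lemma}\label{l:steiner}
$I_k(P)=Q_{k,1}(P)$.
\end{lemma}

\begin{proof}
The $k$-th intrinsic volume of $TP$ tends to infinity as $T\to\infty$ in
$SL(n)$, since the product of the $k$ largest singular values of $T$ does.
Among the maps $T\in SL(n)$ minimizing it, choose one of least
Hilbert--Schmidt norm.

Suppose that the reflection in $\xi^\perp$ belongs to $\Gamma$. The chords of
$TP$ parallel to $T\xi$ are bisected by $T(\xi^\perp)$. So the Steiner
symmetral of $TP$ with respect to $(T\xi)^\perp$ is $T'P$, where $T'\xi=T\xi$
and $T'x=\pi_{(T\xi)^\perp}Tx$ for $x\perp\xi$. Steiner symmetrization does
not increase intrinsic volumes \cite[Chapter 10]{Sch}, and $T'\in SL(n)$ has a
smaller Hilbert--Schmidt norm than $T$ unless $T'=T$. Thus
$T(\xi^\perp)\perp T\xi$, i.e., $\xi$ is an eigenvector of $T^tT$. The vectors
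$\xi$ in question span $\rn$ and cannot be split into two mutually orthogonal
families. Therefore $T^tT$ is scalar, and $T$ is orthogonal.
\end{proof}

\section{Computation of the loss in the projections}\label{s:proj}

For a $(k-1)$-dimensional face $G$ of $P$, the dual face
$G^*=\conv\{\ell_F:F\supset G\}$ of $P^*$ has dimension $n-k$. Almost every
$E\in G_{n,k}$ misses all faces of $P^*$ of dimension less than $n-k$, and we
consider only such $E$. Each vertex $u$ of $P^*\cap E$ then lies in the
relative interior of some $G^*$. Since $P^*\cap E$ is the polar of $\pi_EP$ in
$E$, the facets of $\pi_EP$ are exactly the corresponding sets $\pi_EG$, and
$\pi_E$ is one-to-one on each of these faces $G$. For such a pair $(E,G)$,
write
\begin{equation}\label{e:beta}
u=\sum_{F\supset G}\beta_F\ell_F,\qquad \beta_F>0,\qquad
\sum_{F\supset G}\beta_F=1 .
\end{equation}
If $P=\Delta_n$ or $B_\infty^n$, then $G^*$ is a simplex and the weights are
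unique. If $P=B_1^n$, the vectors $\ell_F$ are the sign vectors
$\sigma\in\{-1,1\}^n$, and we take $\beta_\sigma=\prod_i(1+\sigma_iu_i)/2$. In
all cases the choice commutes with the action of $\Gamma$.

Now make the following random choices.
\begin{enumerate}
\item Choose $E$ with density proportional to $\vol_k(\pi_EP)^p$.
\item Choose one of the faces $G$ above, with probability
$$\vol_k(\conv(0,\pi_EG))/\vol_k(\pi_EP).$$
\item Given $(E,G)$, choose independently a uniform point $X\in G$ and a facet
$F\supset G$, the latter with probability $\beta_F$.
\end{enumerate}
Denote the resulting probability and expectation by $\PP_0$ and $\EE_0$. They
do not depend on $K$.

The point $\pi_EX$ lies on the boundary of $\pi_EP$. Define
$s\in[0,\delta]$ by the condition that $(1-s)\pi_EX$ lies on the boundary of
$\pi_EK$. Let $Y$ be the point of least Euclidean norm such that
$$
Y\in K,\qquad \pi_EY=(1-s)\pi_EX,
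$$
and put $W=Y-X$. Note that $s$, $Y$ and $W$ are functions of $(E,X)$.

\begin{lemma}\label{l:first}
If $\delta$ is small enough, then
$$
\log\frac{Q_{k,p}(K)}{Q_{k,p}(P)}\le a-(1-C\delta)\,\EE_0s .
$$
\end{lemma}

\begin{proof}
All facets of $P$ are at the same distance from the origin. So
$\vol_n(K)/\vol_n(P)$ is the average of $(1+v)^{-n}$ over $\partial P$, which
is at least $e^{-na}$ by Jensen's inequality.

Integrating over the cones $\conv(0,\pi_EG)$ in the same way, we get
$$
q(E):=\frac{\vol_k(\pi_EK)}{\vol_k(\pi_EP)}=\EE_0\big[(1-s)^k\mid E\big].
$$
As $0\le s\le\delta$, it follows that
$\log q(E)=-k(1+O(\delta))\,\EE_0[s\mid E]$, and $|\log q|\le C\delta$. Hence
$$
\frac1{kp}\log\EE_0q^p\le\frac1k\,\EE_0\log q+C\,\EE_0(\log q)^2
\le-(1-C\delta)\,\EE_0s ,
$$
where for $p=0$ the left-hand side means $\frac1k\EE_0\log q$. By the choice
of the distribution of $E$, the two estimates add up to the claim.
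\end{proof}

The displacement $W$ can be much longer than $s$ when $E$ is nearly
degenerate, so we discard such subspaces. Put
$$
\|w\|_{E,G}=|\pi_Ew|+\sum_{F'\supset G}\beta_{F'}|\ell_{F'}\cdot w|,
\qquad M(E,G)=\max_{w\ne0}\frac{|w|}{\|w\|_{E,G}} .
$$
If $\|w\|_{E,G}=0$, then $w$ is parallel to $G$ and $\pi_Ew=0$, so $w=0$.
Thus $M$ is finite. It is also $\Gamma$-invariant. Take any $R\ge1$ with
$\PP_0(M\le R)\ge3/4$. In what follows, $\EE$ is the expectation conditioned
on the event $M\le R$, and
$$
\tau=\EE s .
$$
After this conditioning the law of $(G,F)$ is still $\Gamma$-invariant, and so
it is uniform on the pairs $G\subset F$. Given $(E,G,F)$, the point $X$ is
still uniform in $G$. In particular, $\EE[X\mid F]=c_F$.

\begin{lemma}\label{l:W}
We have $\EE(-\ell_F\cdot W)=\tau$, and $|W|\le CRs$ whenever $M\le R$.
Moreover,
$$
b\le CR\tau\qquad\text{and}\qquad\delta^k\le CR\tau .
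$$
\end{lemma}

\begin{proof}
For every facet $F'\supset G$, we have
$-\ell_{F'}\cdot W=1-\ell_{F'}\cdot Y\ge0$. Since $u\in E$ and $u\cdot X=1$,
\eqref{e:beta} gives
\begin{equation}\label{e:s}
\sum_{F'\supset G}\beta_{F'}(-\ell_{F'}\cdot W)=1-u\cdot Y=s .
\end{equation}
This proves the first assertion. Together with $\pi_EW=-s\,\pi_EX$, it also
shows that $\|W\|_{E,G}\le Cs$, which is the second one.

Next, $\|X\|_K\le\|Y\|_K+\|-W\|_K\le1+C|W|$, so $\EE v(X)\le CR\tau$. On the
one hand, $b\le\EE v(X)$ by convexity. On the other hand, $v$ takes the value
$\delta$ at some vertex of $P$, and $v\ge\delta/2$ within distance $c\delta$
of this vertex. As $X$ is uniform on the union of the $(k-1)$-dimensional
faces, $\EE v(X)\ge c\delta^k$.
\end{proof}

\section{Estimate of the loss in the volume}

We now use the points $Y$ to build points of $K$ near the whole boundary of
$P$.

\begin{lemma}\label{l:flags}
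We have $a\le CR\tau$ and
$$
a\le\Big(1-\frac1n\Big)\tau+\frac bn+CR\sqrt\delta\,\tau .
$$
\end{lemma}

\begin{proof}
Given all previous choices, complete $G\subset F$ to a uniformly random chain
of faces
$$
G=H_{k-1}\subset H_k\subset\dots\subset H_{n-1}=F,\qquad\dim H_j=j .
$$
This chain is uniformly distributed among all such chains in $P$, and
$$
\EE[X\mid H_j,F]=c_{H_j}\qquad(k\le j\le n-1).
$$
Let $(t,t_k,\dots,t_{n-1})$ be independent of everything else and have the
Dirichlet distribution with parameters $(k,1,\dots,1)$. Thus $\EE t=k/n$ and
$\EE t_j=1/n$. Put
$$
Z=tX+\sum_{j=k}^{n-1}t_jc_{H_j}.
$$
Given the chain, $Z$ is uniform in $\conv(G,c_{H_k},\dots,c_{H_{n-1}})$. These
polytopes are congruent and tile $\partial P$. Hence $\EE v(Z)=a$.

Define
$$
W_j=\EE[W\mid H_j,F]\quad(k\le j\le n-2),\qquad
W_{n-1}=\frac{c_F}{\|c_F\|_K}-c_F,
$$
and $U=tW+\sum_{j=k}^{n-1}t_jW_j$. For $j\le n-2$, the point
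$c_{H_j}+W_j=\EE[Y\mid H_j,F]$ belongs to $K$ by convexity. The points $X+W$
and $c_F+W_{n-1}$ belong to $K$ as well. Therefore
$$
Z+U\in K .
$$
In particular, $-\ell_F\cdot U\ge0$ and $v(Z)\le C|U|$.

By Lemma \ref{l:W}, $\EE(-\ell_F\cdot W_j)=\EE(-\ell_F\cdot W)=\tau$ for
$j\le n-2$, while $-\ell_F\cdot W_{n-1}\le v(c_F)$. So
\begin{equation}\label{e:Unormal}
\EE(-\ell_F\cdot U)\le\Big(1-\frac1n\Big)\tau+\frac bn .
\end{equation}
Also $\EE|W_j|\le\EE|W|\le CR\tau$ for $j\le n-2$, and
$\EE|W_{n-1}|\le Cb\le CR\tau$. Hence
\begin{equation}\label{e:Ulength}
\EE\big[\,|U|\bigm| t,t_k,\dots,t_{n-1}\big]\le CR\tau .
\end{equation}
This already gives $a\le CR\tau$.

Finally, $B(c_F,c)\subset\cone(F)$, and so $B(Z,c\,t_{n-1})\subset\cone(F)$.
If $t_{n-1}\ge\sqrt\delta$, Lemma \ref{l:normal} yields
$v(Z)\le-\ell_F\cdot U+C\sqrt\delta\,|U|$. Thus in all cases
$$
v(Z)\le-\ell_F\cdot U
+C\big(\sqrt\delta+\mathbf 1_{\{t_{n-1}<\sqrt\delta\}}\big)|U| .
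$$
The event $t_{n-1}<\sqrt\delta$ has probability at most $n\sqrt\delta$. Taking
expectations and using \eqref{e:Unormal} and \eqref{e:Ulength}, we obtain the
second estimate.
\end{proof}

\section{The centroids of the facets}

For the cross-polytope, the centroids of the facets need not belong to $K$.
The following substitute for \eqref{e:bzero} will do.

\begin{lemma}\label{l:centers}
There is $\kappa\in(0,1]$, depending on $n,k,p$ but not on $R$, such that
$$
b\le(1-\kappa+CR\delta)\,\tau
$$
if $\delta$ is small enough.
\end{lemma}

\begin{proof}
By \eqref{e:bzero}, only the case $P=B_1^n$, $k\le n-2$ needs a proof. We
label the facets by their normals $\sigma\in\{-1,1\}^n$, so that
$c_\sigma=\sigma/n$. Let $\sigma+\omega_\sigma$ be a subgradient of
$\|\cdot\|_K$ at $c_\sigma$, chosen so that
$\omega_{-\sigma}=-\omega_\sigma$. Then
\begin{equation}\label{e:sub}
\omega_\sigma\cdot c_\sigma=v(c_\sigma),\qquad
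(\sigma+\omega_\sigma)\cdot x\le\|x\|_K\quad(x\in\rn).
\end{equation}
On the facet $\sigma$, the linear function $\omega_\sigma\cdot x$ is at most
$v(x)$ and has a non-negative average. So the average of its absolute value is
at most twice that of $v$. Since the facet spans $\rn$, we get
$$
|\omega_\sigma|\le Ca\le C\delta .
$$
Separate the linear part of the Walsh expansion of $\omega$:
$$
\omega_\sigma=S\sigma+\rho_\sigma,\qquad
S=2^{-n}\sum_\sigma\omega_\sigma\sigma^t,\qquad
\rho=\max_\sigma|\rho_\sigma| .
$$
Then $\|S\|\le Ca$, and $\tr S=nb$ by \eqref{e:sub}. We bound $\rho$ from
both sides.

For $x\in K$ we have $|x|\le1$, and so $(I+S)\sigma\cdot x\le1+\rho$ for all
$\sigma$. This means that $K\subset(1+\rho)(I+S^t)^{-1}B_1^n$. By the
minimality in Lemma \ref{l:position}, $\det(I+S)\le(1+\rho)^n$. Taking
logarithms, we find $\tr S\le n\rho+C\|S\|^2$, and by Lemma \ref{l:flags},
\begin{equation}\label{e:rholow}
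b\le\rho+C\delta a\le\rho+CR\delta\tau .
\end{equation}

For the opposite bound, we use the freedom in the choice of the weights in
\eqref{e:beta}. Let $J$ be the set of the $n-k\ge2$ coordinates vanishing on
$G$. The vertices of $G^*$ are the sign vectors with prescribed entries
outside $J$ and arbitrary entries in $J$. Below, all sums over $\sigma$ run
over these vertices. Let $\beta>0$ be the least of the weights
$\beta_\sigma$. For $D\subset J$ with $|D|\ge2$, put
$\chi_D(\sigma)=\prod_{i\in D}\sigma_i$. Since $\sum\chi_D(\sigma)=0$ and
$\sum\chi_D(\sigma)\sigma=0$, the numbers
$$
\beta'_\sigma=\beta_\sigma\pm\beta\chi_D(\sigma)
$$
are non-negative, add up to $1$, and satisfy $\sum\beta'_\sigma\sigma=u$. By
\eqref{e:s} and \eqref{e:sub},
$$
s=\sum\beta'_\sigma(1-\sigma\cdot Y)
\ge\sum\beta'_\sigma\,\omega_\sigma\cdot Y
\ge\sum\beta'_\sigma\,\omega_\sigma\cdot X-C\delta|W| .
$$
Choosing the best $D$ and the best sign, we obtain, on the event $M\le R$,
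\begin{equation}\label{e:gain}
(1+CR\delta)s\ge\sum\beta_\sigma\,\omega_\sigma\cdot X+\beta N(G,X),
\end{equation}
where
$$
N(G,x)=\max_D\Big|\sum\chi_D(\sigma)\,\omega_\sigma\cdot x\Big| .
$$

The expectation of the sum in \eqref{e:gain} is
$\EE(\omega_F\cdot X)=\EE(\omega_F\cdot c_F)=b$. Given $G$, the variables
$\beta$ and $X$ are independent, and $\EE[\beta\mid G]$ does not depend on $G$
by symmetry. So the last term has expectation $\EE\beta\cdot\EE N(G,X)$. There
is $c>0$ with $\PP_0(\beta\ge c)\ge1/2$, and $\PP_0(M\le R)\ge3/4$. Hence
$\EE\beta\ge c/4$, whatever $R$ is.

The quantity $\EE N(G,X)$ is a seminorm on the finite-dimensional space of odd
maps $\omega:\{-1,1\}^n\to\rn$, and this seminorm does not depend on $R$. It
vanishes on linear maps. Conversely, suppose that it vanishes on $\omega$.
Then $N(G,x)=0$ for all $G$ and all $x\in G$. Let $i,j,l$ be distinct. Since
$k\le n-2$, we can choose $J$ containing $i,j$ but not $l$. Taking $x=\pm e_l$
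and all faces $G$ with this $J$, we see that $\omega_\sigma\cdot e_l$ is an
affine function of $(\sigma_m)_{m\in J}$ for any fixed values of the other
signs. Thus no monomial in the Walsh expansion of $\omega_\sigma\cdot e_l$
contains two indices different from $l$. So $\omega$ has degree at most $2$
and, being odd, is linear.

It follows that $\EE N(G,X)\ge c\rho$. Now \eqref{e:gain} and \eqref{e:rholow}
give
$$
(1+CR\delta)\tau\ge b+c\rho\ge(1+c)b-CR\delta\tau,
$$
and we may take $\kappa=c/(1+c)$.
\end{proof}

\section{The end of the proof}

Take $\kappa$ from Lemma \ref{l:centers}, and then fix $R=R(n,k,p)$ so large
that $\PP_0(M\le R)\ge1-\frac\kappa{4n}$. Since $s\ge0$,
$$
\EE_0s\ge\Big(1-\frac\kappa{4n}\Big)\tau .
$$
By Lemmas \ref{l:flags} and \ref{l:centers},
$$
a\le\Big(1-\frac\kappa n+CR\sqrt\delta\Big)\tau .
$$
Substituting both bounds into Lemma \ref{l:first}, and then using Lemma
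\ref{l:W}, we get for all sufficiently small $\delta$
$$
\log\frac{Q_{k,p}(K)}{Q_{k,p}(P)}\le-\frac\kappa{2n}\,\tau
\le-\frac cR\,\delta^k\le-\frac cR\,\eps^k .
$$
This proves \eqref{e:main}. The first inequality in \eqref{e:cor} follows by
taking $p=1$ and applying Lemma \ref{l:steiner}. The second one follows by
taking $p=-n$ and using the affine invariance of $\Phi_k$. \qed

\begin{remark}
The exponent $k$ in the estimate for $\Phi_k$ is the best possible. Fix a
vertex $x_0$ of $P$, and let $K_h$ be obtained from $P$ by removing the cap
$\{x\cdot x_0>(1-h)|x_0|^2\}$, together with the opposite cap if
$P\ne\Delta_n$. Each cap has diameter at most $Ch$, so
$$
\Phi_k(K_h)\ge(1-Ch^k)\Phi_k(P).
$$
We check that $d_{BM}(K_h,P)\ge1+ch$ for small $h$. Let $AP$ be an affine
image of $P$ of largest volume in $K_h$. Composing $A$ with an element of
$\Gamma$, we may assume that $A$ tends to the identity as $h\to0$. Let $\eta$
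be the maximum of $|Ax-x|$ over the vertices $x$ of $P$, so that $\eta\ge ch$.
Since $Ax\in P$, we have $x\cdot(Ax-x)\le-c|Ax-x|$ for each vertex. Summing
over the vertices, we see that the linear part of $A$ has trace at most
$n-c\eta$. Its determinant is therefore at most $1-c\eta+C\eta^2\le1-ch$.
Hence
$$
d_{BM}(K_h,P)^n\ge\frac{\vol_n(K_h)}{\vol_n(AP)}\ge\frac{1-Ch^n}{1-ch},
$$
as required.
\end{remark}

\begin{remark}
For even $n\ge4$, the cross-polytope is not a local maximizer of $I_{n-1}$
among symmetric bodies. For small $h>0$, the origin-symmetric polytope
$$
L_h=\{x:\ \sigma\cdot x\le1+h\sigma_1\cdots\sigma_n
\ \text{ for all }\sigma\in\{-1,1\}^n\}
$$
has an irreducible symmetry group, so its surface area measure is isotropic.
By Petty's theorem \cite{Pe}, a body with this property has the least surface
area among its linear images of the same volume. Thus
$I_{n-1}(L_h)=Q_{n-1,1}(L_h)$. By Lindel\"of's theorem, among polytopes with
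given facet normals the isoperimetric ratio is least only for those
circumscribed about a ball (see \cite{Sch}). Hence
$I_{n-1}(L_h)>I_{n-1}(B_1^n)$.
\end{remark}

\end{document}
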